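\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Pul}{P_{\text{UL}}}
\newcommand{\Lbe}{L_{\text{be}}}
\newcommand{\Loo}{L_{\text{oo}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\text{d}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Derivation of the Limiting Energy Distributions in
Buffer Aided Wireless Powered Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits an energy harvesting node that stores its harvests in a
buffer and aims to transmit with constant power $M$. Morsi, Michalopoulos, and
Schober showed that the stored energy has a limiting distribution under a
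best-effort and an on-off policy. For Gamma distributed harvests of integer
shape $m$, they found this distribution in closed form for infinite and finite
buffers. We give a short, self-contained proof of all four cases. For an
infinite buffer and any harvest density, the on-off limit is the best-effort
limit plus an independent uniform variable on $(0,M)$. The other three closed
forms are verified by differentiation, using a single consequence of Taylor's
formula, and no integral is evaluated to find their coefficients. These
coefficients are explicit for an infinite buffer. For a finite buffer, they
solve an $m\times m$ Toeplitz system, which we prove to be nonsingular. The
proof also removes the assumption, made for the on-off policy, that the buffer
size is a multiple of $M$.
\end{abstract}

\section{Introduction}
A wireless node that lives on harvested energy can transmit only what it has
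stored. When the transmit power of such an energy harvesting (EH) node depends
on the content of its buffer, its long-run outage probability and throughput are
averages over the limiting distribution of that content. Finding this
distribution is therefore the central step of the performance analysis. We first
recall how it has been done.

\subsection{Literature Review}
Morsi, Michalopoulos, and Schober \cite{MMS} studied a node that spends energy
$M$ per slot when it can. Otherwise, it either empties its buffer (best-effort
policy) or waits (on-off policy). Their main result is the determination of the
limiting energy distribution. It consists of convergence for general independent
and identically distributed (i.i.d.) harvests \cite[Theorems 2 and 5]{MMS} and
four closed forms for Nakagami-$m$ fading \cite[Corollaries 1--4]{MMS}. Rayleigh
fading had been treated in \cite{MMSbe,MMSoo}. In \cite{MMS}, convergence is
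deduced from queueing theory, from a similar storage model \cite{GM}, and from
Harris recurrence. The best-effort formulas follow the analysis of Moran's dam
by Gani and Prabhu \cite{GP} and Prabhu \cite{Prabhu}, which for a finite dam is
an induction over stripes of width $M$. Each on-off formula requires, in
addition, solving a Volterra equation and integrating its solution against
several weights.

Parts of the problem also fall under more general theories. With an infinite
buffer, the best-effort chain is a Lindley recursion \cite{Lindley}, whose
solution for Erlang inputs is classical, see e.g.\ \cite{AZ}. The on-off chain
is then a switching random walk. Borovkov \cite{Borovkov} and Vysotsky
\cite{Vysotsky} represented the stationary laws of such walks through suprema
and ladder heights, and Lotov \cite{Lotov} proved convergence for increments
with densities. The same recursion describes all-or-nothing ordering in
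inventory theory \cite{GT}, where the uniform distribution of the stock modulo
the batch size is well known \cite{HW}. Finally, the functions $\varphi_r$ that
we use for finite buffers are, after a reflection, the entries of the Erlang
scale matrix, which Albrecher, Asadi, and Ivanovs \cite[Section 5]{AAI} obtained
by Laplace inversion.

\subsection{Motivation and Contribution}
Most of the length of the proofs in \cite{MMS} comes from integration. We avoid
it and obtain the following.
\begin{itemize}
\item For an infinite buffer, the elementary identity \eqref{eq:key} reduces the
on-off policy to the best-effort policy. Neither a Volterra equation nor ladder
heights are needed. The resulting decomposition is close to
\cite{Borovkov,Vysotsky,GT,HW} and may be known in inventory theory, so we claim
no priority for its statement.
\item One lemma verifies the other three closed forms. It replaces the stripe
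induction and all moment and normalization integrals by $m$ conditions at the
origin. It also shows that these conditions have exactly one solution.
\item For the on-off policy with a finite buffer, a telescoping sum replaces the
Volterra equation. This covers every size $K>M$, whereas \cite{MMS} assumes
$K\in\{3M,4M,\ldots\}$. We know of no earlier closed form for general $K$.
\end{itemize}
None of the results reviewed above is used in our proofs. Besides calculus and
elementary probability, we use the strong law of large numbers, Doeblin's
theorem, and the power series of the Lambert function.

Section \ref{s:model} sets up the model and states the lemma. Sections
\ref{s:inf} and \ref{s:fin} treat infinite and finite buffers, with Corollaries
1--4 numbered as in \cite{MMS}, and Section \ref{s:concl} concludes. The proofs
are completed in Appendices \ref{a:lemma}--\ref{a:oofin}. Our formulas are
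shorter than those of \cite{MMS}, and Appendix \ref{a:dict} translates between
the two.

\emph{Notation:} We write $[x]^+=\max(x,0)$, $\one_A$ for the indicator of $A$,
and $*$ for convolution on $[0,\infty)$. The abbreviations pdf and cdf stand for
probability density function and cumulative distribution function. $W_0$ is the
principal branch of the inverse of $w\mapsto w\e^w$, and
$\omega=\exp(2\pi\sqrt{-1}/m)$. A function is piecewise smooth if each bounded
interval splits into finitely many pieces on which it is smooth up to the
endpoints. Derivatives at $0$ are taken from the right.

\section{System Model}\label{s:model}
\subsection{EH and Energy Storage Model}
The harvests $X(0),X(1),\ldots$ are nonnegative and i.i.d.\ with pdf $f$ and
mean $\bar X$. The buffer has size $K\in(0,\infty]$ and holds energy $B(i)$ at
the start of slot $i$, where $B(0)$ is independent of the harvests. Fix $M>0$.
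If the buffer holds $b$, the energy left after transmission is
\[
\Lbe(b)=[b-M]^+\qquad\text{or}\qquad \Loo(b)=b-M\one_{b>M}
\]
under the best-effort or the on-off policy, respectively. With $L$ denoting
either map, the transmit power is $\Pul(i)=B(i)-L(B(i))$, and
\begin{equation}\label{eq:chain}
B(i+1)=\min\big(L(B(i))+X(i),\,K\big).
\end{equation}
The hardware imperfections in \cite{MMS} only change $M$ and rescale $X(i)$, so
\eqref{eq:chain} covers them too.

If a measure on $[0,\infty)$ gives mass $T(x)$ to $(x,\infty)$, we call $T$ its
tail. Its image under $L$ then has, for $x\ge0$, the tail
\begin{equation}\label{eq:R}
RT(x)=\begin{cases}
T(x+M), & \text{best-effort},\\
T(x+M)+\big(T(x)-T(M)\big)\one_{x<M}, & \text{on-off}.
\end{cases}
\end{equation}

We say that a Markov chain has \emph{limiting distribution} $\pi$ if it
converges to $\pi$ in total variation from every initial distribution. In that
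case, $\pi$ is its only stationary distribution, and the chain started from
$\pi$ is stationary and ergodic. Doeblin's theorem \cite[Ch.~16]{MT} states that
a chain with kernel $P$ has a limiting distribution if there are $k\ge1$,
$\varepsilon>0$, and a probability measure $\mu$ with
$P^k(b,\cdot)\ge\varepsilon\mu$ for all states $b$.

\subsection{Gamma Distributed Harvests}
A Nakagami-$m$ fading downlink with $m\in\{1,2,\ldots\}$ gives
\begin{equation}\label{eq:gamma}
f(x)=\frac{\lambda^m x^{m-1}\e^{-\lambda x}}{(m-1)!},\qquad \lambda=m/\bar X .
\end{equation}
Convolution with this pdf is undone by the $m$th power of the operator
\[
\nabla=1+\frac1\lambda\frac{\text{d}}{\text{d}x}.
\]
A candidate for the limiting tail can therefore be checked by differentiation.

\begin{lemma}\label{lem}
Assume \eqref{eq:gamma}, and let the chain \eqref{eq:chain} have limiting
distribution $\pi$. Let $T:[0,\infty)\to\mathbb C$ be piecewise smooth and of
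class $C^{m-1}$ on $[0,K)$. If $K<\infty$, let $T=0$ on $[K,\infty)$. If
$K=\infty$, let $T'$ be integrable and $T(\infty)=0$. Suppose that, for a
constant $c$,
\begin{equation}\label{eq:bvp}
\nabla^mT=RT\ \text{ almost everywhere on }(0,K),\qquad
\nabla^sT(0)=c\quad(0\le s<m).
\end{equation}
Then $T$ is $c$ times the tail of $\pi$.
\end{lemma}
\begin{proof} See Appendix \ref{a:lemma}. \end{proof}

The candidate need not be known to be real or monotone. We use $c=1$ to identify
$\pi$, and $c=0$ to prove that a linear system is nonsingular.

\section{Infinite-Capacity Energy Buffer}\label{s:inf}
In this section, $K=\infty$. If $M<\bar X$, then
$B(i)\ge\sum_{k<i}(X(k)-M)\to\infty$ almost surely (a.s.), so there is no
stationary distribution and eventually $\Pul(i)=M$. We thus turn to
$\delta=M/\bar X>1$.

\subsection{Existence of a Limiting Energy Distribution}
\begin{theorem}\label{th:inf}
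Let $M>\bar X$, with $f$ arbitrary. Put
\[
B^*=\sup_{k\ge1}\big(X(1)+\cdots+X(k)-(k-1)M\big),
\]
and let $U$ be uniform on $(0,M)$ and independent of the harvests. The stored
energy has the law of $B^*$ as its limiting distribution under the best-effort
policy, and that of $B^*+U$ under the on-off policy. Both laws are absolutely
continuous, and in both stationary regimes $\E[\Pul(i)]=\bar X$.
\end{theorem}
\begin{proof} See Appendix \ref{a:inf}. \end{proof}

\subsection{Best-Effort Policy with an Infinite Buffer}
\begin{corollary}\label{c1}
Assume \eqref{eq:gamma} and $M>\bar X$. For $0\le n<m$, let
\[
\lambda_n=\lambda+\frac mM W_0\big(-\delta\e^{-\delta}\omega^{-n}\big),\qquad
z_n=1-\frac{\lambda_n}{\lambda},\qquad
c_n=\prod_{k\ne n}\frac{\lambda_k}{\lambda_k-\lambda_n}.
\]
The $c_n$ are the unique solution of $\sum_n z_n^sc_n=1$, $0\le s<m$. The
best-effort policy has limiting cdf $G(x)=1-\sum_nc_n\e^{-\lambda_nx}$ and pdf
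$\sum_n\lambda_nc_n\e^{-\lambda_nx}$ for $x\ge0$.
\end{corollary}
\begin{proof} See Appendix \ref{a:beinf}. \end{proof}

\subsection{On-Off Policy with an Infinite Buffer}
\begin{corollary}\label{c2}
In the setting of Corollary \ref{c1}, the on-off policy has limiting pdf
\begin{equation}\label{eq:ooinf}
g(x)=\frac1M\begin{cases}
1-\sum_nc_n\e^{-\lambda_nx}, & 0\le x<M,\\
\sum_nc_n\big(\e^{\lambda_nM}-1\big)\e^{-\lambda_nx}, & x\ge M.
\end{cases}
\end{equation}
\end{corollary}
\begin{proof}
The pdf of $B^*+U$ is $(G(x)-G(x-M))/M$, where $G=0$ on $(-\infty,0)$.
\end{proof}

\section{Finite-Capacity Energy Buffer}\label{s:fin}
Now let $K<\infty$. No relation between $M$ and $\bar X$ is assumed.

\subsection{Existence of a Limiting Energy Distribution}
\begin{theorem}\label{th:fin}
Suppose that $\pr(X(0)\ge K)>0$, as is the case when $f$ has unbounded support.
Under either policy, the stored energy has a limiting distribution $\pi$, which
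consists of a pdf on $(0,K)$ and an atom $\pi(K)>0$.
\end{theorem}
\begin{proof}
From every state, the chain moves to $K$ with probability at least
$\pr(X(0)\ge K)$. Doeblin's theorem gives $\pi$, and the same bound gives the
atom. Since $L(B(i))+X(i)$ has a pdf, so does $\pi$ on $[0,K)$.
\end{proof}

\subsection{Best-Effort Policy with a Finite Buffer}
For real $x$ and integer $t$, let $p_t(x)=\e^{-\lambda x}(\lambda x)^t/t!$ if
$t\ge0$, and $p_t=0$ if $t<0$. For every integer $r$, and for coefficients
$\beta_0,\ldots,\beta_{m-1}$, define the finite sums
\begin{equation}\label{eq:phi}
\varphi_r(x)=\sum_{q\ge0:\ x+qM<K}p_{r+qm}(x+qM-K),\qquad
\Phi(x)=\sum_{r=0}^{m-1}\beta_r\varphi_r(x).
\end{equation}

\begin{corollary}\label{c3}
Assume \eqref{eq:gamma}. The system
\begin{equation}\label{eq:sysbe}
\sum_{r=0}^{m-1}\varphi_{r-s}(0)\,\beta_r=1,\qquad 0\le s<m,
\end{equation}
has a unique solution, and the corresponding $\Phi$ is the limiting tail for the
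best-effort policy. In particular, $\pi(K)=\beta_0$, and the pdf on $(0,K)$ is
\begin{equation}\label{eq:gbe}
g(x)=\lambda\sum_{r=0}^{m-1}\beta_r\big(\varphi_r(x)-\varphi_{r-1}(x)\big).
\end{equation}
\end{corollary}
\begin{proof} See Appendix \ref{a:befin}. \end{proof}

\subsection{On-Off Policy with a Finite Buffer}
If $K\le M$, the node never transmits, so let $K>M$. Let $y(x)\in(0,M]$ be the
residue of $K-x$ modulo $M$, and put $\theta_k=\lambda(1-\omega^k)$. For every
integer $r$, define
\begin{equation}\label{eq:psi}
\psi_r(x)=\lambda\sum_{q\ge1}(\varphi_r-\varphi_{r-1})(x+qM)
+\frac1m\sum_{k=0}^{m-1}\omega^{-kr}\,
\frac{\theta_k\e^{\theta_ky(x)}}{\e^{\theta_kM}-1}.
\end{equation}
The first sum is finite. The last fraction is read as $1/M$ for $k=0$. For
$k\ne0$, its denominator is nonzero because $\theta_k$ has positive real part.

\begin{corollary}\label{c4}
Assume \eqref{eq:gamma} and $K>M$. The system
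\begin{equation}\label{eq:sysoo}
M\sum_{r=0}^{m-1}\psi_{r-s}(0)\,\beta_r=1,\qquad 0\le s<m,
\end{equation}
has a unique solution. With these coefficients, the limiting distribution for
the on-off policy has the atom $\pi(K)=\beta_0$, the pdf \eqref{eq:gbe} on
$(M,K)$, and the pdf
\begin{equation}\label{eq:goo}
g(x)=\frac1M-\sum_{r=0}^{m-1}\beta_r\psi_r(x)\qquad\text{on }(0,M).
\end{equation}
\end{corollary}
\begin{proof} See Appendix \ref{a:oofin}. \end{proof}

\begin{remark}
Nonsingularity does need a proof. For $m=2$ and $K=M=\bar X$, both rows of the
matrix $\boldsymbol I+\boldsymbol A$ in \cite[Corollary 3]{MMS} equal $(1,0)$,
so that system does not determine the coefficients. Systems \eqref{eq:sysbe} and
\eqref{eq:sysoo} have no such exceptional parameters.
\end{remark}

\section{Conclusion}\label{s:concl}
We have rederived the limiting energy distributions of \cite{MMS} for both
policies and for infinite and finite buffers. One case follows from another by
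adding a uniform variable, and the remaining three follow from Lemma \ref{lem}
by differentiation. The resulting formulas can be inserted into the outage
analysis of \cite{MMS}. There, Corollary \ref{c4} removes the need to round
$K/M$ to an integer when the transmit power is optimized for a given buffer.

\appendices
\section{Proof of Lemma \ref{lem} (Verification by Differentiation)}
\label{a:lemma}
The function $T$ is right-continuous, has bounded variation, and vanishes at
infinity. It is therefore the tail of a complex measure $\nu$ on the state space
with total mass $T(0)=c$. The $s$th derivative of $\e^{\lambda x}(c-T(x))$ is
$\lambda^s\e^{\lambda x}(c-\nabla^sT(x))$. By \eqref{eq:bvp}, Taylor's formula
with integral remainder for this function reads
\[
c-T(x)=\int_0^xf(x-u)\big(c-RT(u)\big)\dd u,\qquad 0\le x<K .
\]
Let $P$ be the kernel of the chain. The left side is $\nu([0,x])$, and by
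\eqref{eq:R} the right side is $(\nu P)([0,x])$. Since $\nu$ and $\nu P$ also
have the same total mass, $\nu=\nu P$. Dominated convergence now gives
$\nu(A)=\int P^i(b,A)\,\nu(\text{d}b)\to c\,\pi(A)$ for every Borel set $A$.
\hfill$\square$

\section{Proof of Theorem \ref{th:inf} (Limiting Distributions for an Infinite
Buffer)}\label{a:inf}
\emph{Stationarity.} By the strong law, $B^*$ is finite a.s. Separating the term
$k=1$ gives $B^*=X(1)+[B^{**}-M]^+$, where $B^{**}$ is the same supremum formed
from $X(2),X(3),\ldots$ Hence the law of $B^*$ has a pdf and is stationary for
the best-effort policy. This is Lindley's argument \cite{Lindley}.

For every $b\ge0$, we have the equality in distribution
\begin{equation}\label{eq:key}
\Loo(b+U)\overset{d}{=}\Lbe(b)+U .
\end{equation}
Indeed, if $b\ge M$, both sides equal $b-M+U$. If $b<M$, the left side is the
residue of $b+U$ modulo $M$, which is uniform, and the right side is $U$.
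Conditioning on $B^*$ and $X(0)$, we get
\[
\Loo(B^*+U)+X(0)\overset{d}{=}\Lbe(B^*)+X(0)+U\overset{d}{=}B^*+U .
\]
So the law of $B^*+U$, which also has a pdf, is stationary for the on-off
policy.

\emph{Convergence.} As in \cite{Loynes}, drive two copies of the chain with the
same harvests. Each copy enters $[0,M]$ a.s., since otherwise all its increments
would be $X(i)-M$ and it would tend to $-\infty$. Best-effort copies keep their
order, so they merge one slot after the larger one enters $[0,M]$. Taking one
copy stationary proves convergence in total variation.

Two on-off copies merge if they are positive and congruent modulo $M$. Indeed,
their difference is a multiple of $M$, and while it is positive, each step
lowers it by $0$ or $M$. So the order is kept, and when the larger copy enters
$(0,M]$, the two are equal.

It remains to make the copies congruent. Modulo $M$, the on-off chain is a
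random walk with steps $X(i)$. The pdf $f*f$ dominates the continuous nonzero
function $\min(f,1)*\min(f,1)$, so it is bounded away from zero on an interval.
Some convolution power of $f$ is then bounded away from zero on an interval of
length $M$. By Doeblin's theorem, the residue of $B(k)$ converges in total
variation to the uniform law, which is also the law of the residue of $B^*+U$.
Given $\varepsilon>0$, we can thus choose $k\ge1$ and couple $B(k)$ with a
stationary copy so that their residues agree with probability at least
$1-\varepsilon$. Both copies are positive a.s. Using common harvests from slot
$k$ on, they merge with probability at least $1-\varepsilon$. Since
$\varepsilon$ is arbitrary, convergence follows.

\emph{Mean power.} In a stationary regime,
$\frac1i\sum_{k<i}(X(k)-\Pul(k))=(B(i)-B(0))/i\to0$ in probability. The averages
of $\Pul(k)$ therefore tend to $\bar X$ in probability. They are bounded by $M$
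and have mean $\E[\Pul(0)]$, so this mean is $\bar X$. \hfill$\square$

\section{Proof of Corollary \ref{c1} (Best-Effort Policy, Infinite Buffer)}
\label{a:beinf}
We have $\delta z_n=-W_0(-\delta\e^{-\delta}\omega^{-n})$ and
$\delta\e^{-\delta}<1/\e$. The series $-W_0(-u)=\sum_{k\ge1}k^{k-1}u^k/k!$,
valid for $|u|<1/\e$ \cite{Corless}, has positive coefficients. Hence
$|\delta z_n|\le-W_0(-\delta\e^{-\delta})<1$, and
$\lambda_n=\lambda(1-z_n)$ has positive real part. The defining equation of
$W_0$ gives $z_n\e^{\delta(1-z_n)}=\omega^{-n}$. Thus the $z_n$ are distinct,
and $z_n^m=\e^{-\lambda_nM}$ because $m\delta=\lambda M$.

The Vandermonde system $\sum_nz_n^sc_n=1$ is therefore nonsingular. Lagrange
interpolation of $z^s$ at the nodes $z_n$, evaluated at $z=1$, shows that its
solution is $\prod_{k\ne n}(1-z_k)/(z_n-z_k)$, which is the stated $c_n$.

Following \cite{GP}, take $T(x)=\sum_nc_n\e^{-\lambda_nx}$. Since
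$\nabla\e^{-\lambda_nx}=z_n\e^{-\lambda_nx}$, we have $\nabla^mT(x)=T(x+M)$ and
$\nabla^sT(0)=1$ for $s<m$. Theorem \ref{th:inf} and Lemma \ref{lem} show that
$T$ is the limiting tail. \hfill$\square$

\section{Proof of Corollary \ref{c3} (Best-Effort Policy, Finite Buffer)}
\label{a:befin}
Let $\Lambda=K+M\mathbb Z$. Each $\varphi_r$ is right-continuous, piecewise
smooth with breaks only in $\Lambda$, and zero on $[K,\infty)$. From
$\nabla p_t=p_{t-1}$ and $p_t(0)=\one_{t=0}$, we read off three facts.
\begin{enumerate}
\item $\nabla\varphi_r=\varphi_{r-1}$ off $\Lambda$, and
$\varphi_r(K-)=\one_{r=0}$.
\item If $r>-m$, then $\varphi_r$ is continuous on $(-\infty,K)$, because each
term with $q\ge1$ vanishes at its cutoff $x=K-qM$.
\item If $r<m$, then $\varphi_{r-m}(x)=\varphi_r(x+M)$, because the term $q=0$
of $\varphi_{r-m}$ is zero.
\end{enumerate}
So, for any coefficients, $\Phi$ is of class $C^{m-1}$ on $(-\infty,K)$, and
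\begin{equation}\label{eq:Phi}
\nabla^m\Phi(x)=\Phi(x+M)\quad(x\notin\Lambda),\qquad
\nabla^s\Phi(K-)=\beta_s\quad(0\le s<m).
\end{equation}
The left side of \eqref{eq:sysbe} is $\nabla^s\Phi(0)$. If it equals $c$ for all
$s<m$, then Theorem \ref{th:fin} and Lemma \ref{lem} show that $\Phi$ is $c$
times the limiting tail. For $c=0$, \eqref{eq:Phi} forces all $\beta_s$ to
vanish, so the system is nonsingular. For $c=1$, we obtain the limiting tail,
with atom $\Phi(K-)=\beta_0$ and pdf $-\Phi'=\lambda(\Phi-\nabla\Phi)$.
\hfill$\square$

\section{Proof of Corollary \ref{c4} (On-Off Policy, Finite Buffer)}
\label{a:oofin}
On $[M,\infty)$, the two cases of \eqref{eq:R} agree, so we keep $\Phi$ there.
On $(0,M)$, we need a function $T_0$ with
\begin{equation}\label{eq:low}
(\nabla^m-1)T_0(x)=\Phi(x+M)-\Phi(M).
\end{equation}
By \eqref{eq:Phi}, applying $\nabla^m-1$ to $\sum_{q\ge1}\Phi(x+qM)$ gives a sum
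that telescopes to $-\Phi(x+M)$. We first remove the jumps of this function by
adding a periodic one.

\emph{Removing the jumps.} Let $h_0=y/M$ and
$h_k=\e^{\theta_ky}/(\e^{\theta_kM}-1)$ for $0<k<m$. These functions have period
$M$. Off $\Lambda$, we have $y'=-1$, so $\nabla^sh_0=h_0-s/(\lambda M)$ and
$\nabla^sh_k=\omega^{ks}h_k$ for $k\ne0$. At a point of $\Lambda$, $y$ jumps
from $0$ to $M$, so $\nabla^sh_k$ jumps by $\omega^{ks}$ for every $k$. Put
\[
H(x)=\sum_{q\ge1}\Phi(x+qM)+\frac1m\sum_{r,k=0}^{m-1}\beta_r\omega^{-kr}h_k(x).
\]
Let $s<m$, and let $x<K$ be a point of $\Lambda$. There, $\nabla^s$ of the first
sum jumps by $-\beta_s$, through the one term with $x+qM=K$. For the second sum,
the jump is $\frac1m\sum_{r,k}\beta_r\omega^{k(s-r)}=\beta_s$. Hence $H$ is of
class $C^{m-1}$ on $(-\infty,K)$. Moreover,
\begin{equation}\label{eq:H}
H(x)-H(x+M)=\Phi(x+M),\qquad
(\nabla^m-1)H(x)=-\Phi(x+M)-\frac{\sum_r\beta_r}{\lambda M},
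\end{equation}
the second identity holding off $\Lambda$. Off $\Lambda$, we also have
$H'=-\sum_r\beta_r\psi_r$ and $\nabla\psi_r=\psi_{r-1}$, and each $\psi_r$ is
right-continuous.

\emph{Verification.} Suppose that the left side of \eqref{eq:sysoo} equals $c$
for all $s<m$. Define
\[
T_0(x)=c\,(1-x/M)+H(0)-H(x).
\]
Then $T_0(0)=c$ and $T_0'=\sum_r\beta_r\psi_r-c/M$. Our supposition says that
$\nabla^sT_0'(0)=0$ for $s<m$. So the derivatives of $T_0$ of orders
$1,\ldots,m$ vanish at $0$, and $\nabla^sT_0(0)=c$ for $0\le s\le m$.

By the second identity in \eqref{eq:H}, the two sides of \eqref{eq:low} differ
off $\Lambda$ by a single constant. Both tend to zero as $x\downarrow0$, so
\eqref{eq:low} holds. By the first identity,
$T_0(x+M)-\Phi(x+M)=T_0(x)-c$. So $T_0$ and $\Phi$ have the same derivatives of
orders $0,\ldots,m-1$ at $M$.

The function $T$ equal to $T_0$ on $[0,M)$ and to $\Phi$ on $[M,\infty)$ thus
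satisfies the hypotheses of Lemma \ref{lem}. It is therefore $c$ times the
limiting tail. For $c=0$, we get $\beta_s=\nabla^sT(K-)=0$, so the system is
nonsingular. For $c=1$, the atom is $T(K-)=\beta_0$, and $-T'$ is the stated
pdf. \hfill$\square$

\section{Relation to the Original Expressions}\label{a:dict}
The proofs above do not depend on this appendix. It only rewrites their results
in the notation of \cite{MMS}. Corollary \ref{c1} is already in that form. The
coefficients called $c_n$ in \cite[Corollary 2]{MMS} are, by \eqref{eq:ooinf},
$\tilde c_n=c_n(\e^{\lambda_nM}-1)/(\lambda_nM)$.

\emph{The stripes of a finite buffer.} Define $\alpha_0,\ldots,\alpha_{m-1}$ by
the triangular relations $\beta_r=\e^{-\lambda K}\sum_{t\le m-1-r}\alpha_t/t!$.
Then $\pi(K)=\e^{-\lambda K}\sum_r\alpha_r/r!$, and \eqref{eq:gbe} telescopes to
\begin{equation}\label{eq:stripes}
g=\lambda\e^{-\lambda K}\sum_{r=0}^{m-1}\frac{\alpha_r}{r!}
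\big(\varphi_{m-1-r}-\varphi_{-1}\big).
\end{equation}
For $K-(n+1)M\le x<K-nM$, the sum in \eqref{eq:phi} runs over $q\le n$, and
\eqref{eq:stripes} is the function $g_n$ of \cite[Corollaries 3 and 4]{MMS}.

\emph{The on-off pdf on $(0,M)$.} Let $K=\infty$, or let $K=lM$ with an integer
$l\ge2$. On $(0,M)$, stationarity gives $g=f*(g+g(\cdot+M))$. Since $g$ is
bounded, iteration yields $g=u*g(\cdot+M)$, where
$u(x)=\sum_{k\ge1}f^{*k}(x)=\frac\lambda m\sum_{k<m}\omega^k\e^{-\theta_kx}$.
From $f*p_t=p_{t+m}$, we obtain
\[
E_t(x):=(u*p_t)(x)=\sum_{k\ge1}p_{t+km}(x)
=\frac1{m\,t!}\sum_{k=0}^{m-1}\omega^{-kt}\e^{-\theta_kx}\,
\gamma(t+1,\lambda\omega^kx).
\]
Here $\gamma(t+1,w)=t!\,\e^{-w}\sum_{n>t}w^n/n!$, and the average over the roots
of unity selects the indices $n\equiv t$ modulo $m$. Note that
$E_t=p_{t+m}+E_{t+m}$.

For $K=lM$, the binomial theorem gives
$\varphi_r(x+M)=\sum_{t\ge0}\varphi_{r-t}(M)p_t(x)$ on $(0,M)$. Hence
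\[
g(x)=\lambda\e^{-\lambda K}\sum_{r=0}^{m-1}\frac{\alpha_r}{r!}\sum_{t\ge0}
\big(\varphi_{m-1-r-t}(M)-\varphi_{-1-t}(M)\big)E_t(x).
\]
This is $g_{l-1}$ of \cite[Corollary 4]{MMS}, where $p_{t+m}+E_{t+m}$ is written
as $\lambda^{m+t}\e^{-\lambda x}C(x,t)/(m+t)!$. For $K=\infty$, the expansion
$\e^{-\lambda_nx}=\sum_{t\ge0}z_n^tp_t(x)$ and $\e^{-\lambda_nM}=z_n^m$ give
$g=\sum_n\lambda_n\tilde c_n\sum_{t\ge m}z_n^t(p_t+E_t)$, that is,
\[
g(x)=\sum_n\lambda_n\tilde c_n\Big[\e^{-\lambda_nx}
+\frac\lambda m\sum_{k<m}\omega^k\,
\frac{\e^{-\theta_kx}-\e^{-\lambda_nx}}{\lambda_n-\theta_k}
-\sum_{t<m}z_n^t\big(p_t(x)+E_t(x)\big)\Big].
\]
Averaging the terms $k$ and $-k$ modulo $m$ gives the formula in
\cite[Corollary 2]{MMS}.

\emph{The linear systems.} Each row of the systems in
\cite[Corollaries 2--4]{MMS} is the sum of the unit mass condition and one
further identity, written out by integrating the above pdfs term by term. Our
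formulas for the coefficients make that integration unnecessary, and we do not
repeat it. We only note that our coefficients satisfy these identities.

For $K=\infty$, the identities say that the terms $x^s\e^{-\lambda x}$ cancel in
the stationarity equation on $x>M$. They hold because \eqref{eq:ooinf} is
stationary and the functions $x^s\e^{-\lambda x}$ and $\e^{-\lambda_nx}$ are
linearly independent. For $K<\infty$, they read
$\alpha_s=\lambda^s\E[(K-Z)^s\e^{\lambda Z}]$, where $Z=L(B)$ and $B$ has law
$\pi$. In the cases treated in \cite{MMS}, $Z\le K-M$, so the limiting tail on
$(K-M,K)$ is $\sum_{t<m}\E[p_t(x-Z)]$. Applying $\nabla^r$ at $K-$ gives
$\beta_r=\sum_{t\le m-1-r}\E[p_t(K-Z)]$, which is equivalent to these
identities. So our coefficients solve the systems of \cite{MMS}, and they are
the only solution whenever those systems are nonsingular.

\begin{thebibliography}{99}
\bibitem{MMS} R. Morsi, D. S. Michalopoulos, and R. Schober, ``Performance
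analysis of near-optimal energy buffer aided wireless powered communication,''
arXiv:1703.02328, 2017.
\bibitem{MMSbe} R. Morsi, D. S. Michalopoulos, and R. Schober, ``Performance
analysis of wireless powered communication with finite/infinite energy
storage,'' arXiv:1410.1805, 2014.
\bibitem{MMSoo} R. Morsi, D. S. Michalopoulos, and R. Schober, ``On-off
transmission policy for wireless powered communication with energy storage,''
arXiv:1412.1267, 2014.
\bibitem{GM} D. P. Gaver and R. G. Miller, ``Limiting distributions for some
storage problems,'' in \emph{Studies in Applied Probability and Management
Science}. Stanford Univ. Press, 1962.
\bibitem{GP} J. Gani and N. U. Prabhu, ``Stationary distributions of the
negative exponential type for the infinite dam,'' \emph{J. Roy. Statist. Soc.
B}, vol.~19, 1957.
\bibitem{Prabhu} N. U. Prabhu, ``On the integral equation for the finite dam,''
\emph{Quart. J. Math.}, vol.~9, 1958.
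\bibitem{Lindley} D. V. Lindley, ``The theory of queues with a single server,''
\emph{Proc. Cambridge Philos. Soc.}, vol.~48, 1952.
\bibitem{AZ} I. Adan and Y. Zhao, ``Analyzing $GI/E_r/1$ queues,'' \emph{Oper.
Res. Lett.}, vol.~19, 1996.
\bibitem{Borovkov} A. A. Borovkov, ``A limit distribution for an oscillating
random walk,'' \emph{Theory Probab. Appl.}, vol.~25, 1980.
\bibitem{Vysotsky} V. Vysotsky, ``Stationary switching random walks,''
arXiv:2403.04620, 2024.
\bibitem{Lotov} V. I. Lotov, ``On oscillating random walks,'' \emph{Siberian
Math. J.}, vol.~37, 1996.
\bibitem{GT} G. Gallego and L. B. Toktay, ``All-or-nothing ordering under a
capacity constraint,'' \emph{Oper. Res.}, vol.~52, pp.~1001--1002, 2004.
\bibitem{HW} G. Hadley and T. M. Whitin, ``A family of inventory models,''
\emph{Management Sci.}, vol.~7, 1961.
\bibitem{AAI} H. Albrecher, P. Asadi, and J. Ivanovs, ``Exact boundaries in
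sequential testing for phase-type distributions,'' arXiv:1306.2783, 2013.
\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic
Stability}. Springer, 1993.
\bibitem{Loynes} R. M. Loynes, ``The stability of a queue with non-independent
inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58,
1962.
\bibitem{Corless} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey, and
D. E. Knuth, ``On the Lambert $W$ function,'' \emph{Adv. Comput. Math.}, vol.~5,
1996.
\end{thebibliography}
\end{document}
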